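\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\ttau}{\tilde\tau}

\title{Local 3-separators and local 4-separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does Carmesin's local 2-separator theorem extend to larger separators? We answer this question for separators of size three and four.
\begin{enumerate}
\item Every finite graph decomposes along $r$-local separators of size at most three into torsos that are $r$-locally internally 4-connected or complete on at most three vertices, and all torsos are minors of a finite cover. This proves Carmesin's conjectured local version of Grohe's theorem with no loss in the parameter, after a correction that we show to be necessary.
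\item For $k\in\{3,4\}$, every $s$-locally $k$-connected graph has a canonical decomposition of locality $r\geq s$ into torsos that are $r$-locally quasi $(k+1)$-connected or basic, provided that $(k-1)\lfloor s/2\rfloor\leq\lceil r/2\rceil$. This bound is exact for all $r\geq 4$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Tree-decompositions cut a graph along small separators into highly connected pieces. Many large graphs have few small separators but many \emph{local} ones: vertex sets that disconnect their surroundings, although the two sides may meet again far away. Cutting along these gives a \emph{graph-decomposition}, whose pieces are arranged along an arbitrary graph rather than a tree. A parameter $r$ says how far the surroundings reach. Which decomposition theorems survive in this setting? The closest earlier work is the following.

\begin{enumerate}
\item {\bf Local 2-separators.} Carmesin \cite{C} proved that every $r$-locally 2-connected graph decomposes, along those $r$-local 2-separators that are not crossed, into $r$-locally 3-connected torsos and cycles of length at most $r$. This is the local form of the 2-separator theorem of Tutte, Cunningham and Edmonds \cite{CE}.

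\item {\bf Global separators of size three and four.} Grohe \cite{Grohe} decomposed every graph into quasi 4-connected minors and small cliques. Carmesin and Kurkofka \cite{CK2} obtained internally 4-connected torsos by a greedy construction. Canonical decompositions in the style of Tutte were found by Carmesin and Kurkofka \cite{CK} for 3-connected graphs, and by Kurkofka and Planken \cite{KP} for 4-connected graphs.

\item {\bf Coverings.} Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK} construct canonical graph-decompositions by folding a tree of tangles of the \emph{$r$-local cover} $G_r$ of a graph $G$.

\item {\bf Local separations.} Jacobs, Knappe and Kurkofka \cite{JKK} describe such decompositions by local separations of $G$ itself. Their theory is guaranteed to work for orders $k<d/r+1$, where $d>r$ is the least distance between two lifts of a vertex to $G_r$. In the worst case this means $k\leq 2$.
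\end{enumerate}

Carmesin \cite[Section 10]{C} conjectured that for every $r$ there is an $s$ such that every $s$-locally 3-connected graph $G$ has a graph-decomposition of adhesion at most three and locality $r$ whose torsos are minors of $G$ and are $r$-locally quasi 4-connected or complete on at most four vertices. He suggested that $s=r$ might be possible, and left the definition of local 3-separators open. The authors of \cite{CK} and \cite{KP} ask for local versions of their theorems.

We take an inclusive notion of local separators. An \emph{$r$-cover} of $G$ is a connected cover in which the cycles of length at most $r$ stay closed. A graph has a connectivity property \emph{$r$-locally} if all its $r$-covers have it. For 2- and 3-connectivity this agrees with \cite{C}. For higher connectivity it asks for more than the connectivity of $G_r$.

\begin{eg}\label{eg:ring}
Let $n>r\geq 3$. Arrange disjoint cliques $L_0,\dots,L_{n-1}$ in a cycle, with $|L_0|=3$ and $|L_i|=4$ otherwise, and join consecutive cliques completely. The resulting graph $G$ is 4-connected, but $L_0$ separates the $r$-cover obtained by unrolling the cycle. Cutting at $L_0$ leaves a single torso. It has more vertices than $G$, so it is not a minor of $G$. It is, however, a minor of the double cover.
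\end{eg}

{\bf Our results.} Proposition~\ref{prop:minor} shows that Example~\ref{eg:ring} contradicts the words `minors of $G$' in the conjecture, for all $r,s\geq 3$. Once minors of covers are allowed, the conjecture holds with $s=r$, and indeed with no connectivity assumption.

\begin{thm}\label{thm:exist}
For every $r\geq 3$, every finite connected graph $G$ has a graph-decomposition of adhesion at most three and locality $r$ whose torsos are $r$-locally internally 4-connected or complete graphs on at most three vertices.

Moreover, all torsos are minors of a single finite $r$-cover of $G$.
\end{thm}

The decomposition in \cite{C} is also canonical. For larger separators, canonicity requires that separators may contain edges \cite{CK}; such decompositions are called \emph{mixed}. The r\^ole of the cycles is taken by the \emph{$k$-basic} graphs of \cite{CK,KP}, such as wheels and thickened $K_{k,m}$'s, which are listed in Section~\ref{sec:uni}.

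\begin{thm}\label{thm:canon}
Let $k\in\{3,4\}$ and $3\leq s\leq r$, and assume
\begin{equation}\label{star}
(k-1)\lfloor s/2\rfloor\leq\lceil r/2\rceil. \tag{$*$}
\end{equation}
Then every finite $s$-locally $k$-connected graph $G$ has a canonical mixed graph-decomposition of adhesion at most $k$ and locality $r$ whose torsos are $r$-locally quasi $(k+1)$-connected or $k$-basic.

Moreover, its separations are the totally-nested nontrivial tri-separations of $G_r$ if $k=3$, and the totally-nested tetra-separations of $G_r$ if $k=4$.
\end{thm}

For $k=2$ the inequality \eqref{star} holds with $s=r$, in line with \cite{C}. One would like to take $s=r$ for $k=3,4$ as well. This is impossible, and \eqref{star} is the exact threshold.

\begin{thm}\label{thm:sharp}
Let $k\in\{3,4\}$, $3\leq s\leq r$ and $r\geq 4$. If \eqref{star} fails, then some finite $s$-locally $k$-connected graph has no canonical mixed graph-decomposition of adhesion at most $k$ and locality $r$ whose torsos are $r$-locally quasi $(k+1)$-connected or $k$-basic.
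\end{thm}

The obstruction is that two local separators of size at least three can cross just once, like two closed curves on a torus. A key step towards Theorem~\ref{thm:canon} is the Lifting Lemma, which says that under \eqref{star} all local $k$-separators are visible in $G_r$.

The proof of Theorem~\ref{thm:exist} adapts the greedy method of \cite{CK2}. Its termination argument is in the spirit of accessibility proofs for groups \cite{Dun}. Theorem~\ref{thm:canon} uses the main theorems of \cite{CK,KP} as black boxes and folds them as in \cite{DJKK}, a route proposed in \cite{CK}. The work there lies in showing that the folded torsos are locally highly connected or basic.

Section~\ref{sec:cover} contains the definitions and Section~\ref{sec:props} two lemmas on local separators of any size. The three theorems are proved in Sections~\ref{sec:ex}, \ref{sec:uni} and~\ref{sec:once}. We close with open questions.

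\section{Covering perspective}\label{sec:cover}

All graphs are simple and locally finite, and $G$ is always finite and connected. We fix integers $3\leq s\leq r$ and write
\[
\alpha=\lfloor s/2\rfloor,\qquad \beta=\lfloor r/2\rfloor .
\]
So \eqref{star} says that $(k-1)\alpha+\beta\leq r$. A cycle is \emph{short} if it has length at most $r$.

\begin{dfn}[$r$-cover]
A covering $\hat H\to H$ of connected graphs is an \emph{$r$-cover} if all lifts of short cycles of $H$ are closed. Equivalently, all lifts of closed walks of length at most $r$ are closed. It is \emph{normal} if its group of deck transformations is transitive on each fibre.
\end{dfn}

We use the following standard facts; see \cite{DJKK} for (C3).
\begin{enumerate}[(C1)]
\item In an $r$-cover, distinct vertices with the same image have distance more than $r$. Cliques lift to cliques.
\item An $r$-cover of an $r$-cover is an $r$-cover, and every $r$-cover is an $s$-cover.
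\item There is a normal $r$-cover $G_r$ of $G$, the \emph{$r$-local cover}, that covers every $r$-cover of $G$. Its fundamental group is normally generated by its short cycles. Automorphisms of $G$ lift to $G_r$.
\item Let $\varphi$ assign integers to the oriented edges of $H$, with $\varphi(v,u)=-\varphi(u,v)$. Let $H^\varphi$ be the graph on $V(H)\times\Zbb$ that joins $(u,i)$ to $(v,i+\varphi(u,v))$ for every edge $uv$. If $\varphi$ sums to zero around every short cycle, then every component of $H^\varphi$ is an $r$-cover of $H$. We call $i$ the \emph{level} of $(u,i)$.
\end{enumerate}

\begin{dfn}[Separations]
A \emph{mixed separation} of $H$ is a pair $(A,B)$ with $A\cup B=V(H)$ and $A\sm B\neq\emptyset\neq B\sm A$. Its \emph{separator} $S$ consists of the vertices in $A\cap B$ and the edges between $A\sm B$ and $B\sm A$. Its \emph{order} is $|S|$. If $S$ contains no edge, it is a \emph{separation}. We write $H-S$ for $H$ with the vertices and edges of $S$ deleted.
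\end{dfn}

We regard the ends of an edge as its \emph{neighbours}. A \emph{vertex of} an element $x\in S$ is $x$ itself if $x$ is a vertex, and an end of $x$ otherwise.

\begin{dfn}[Local connectivity]
A graph is \emph{quasi $(k+1)$-connected} if it is $k$-connected and every separation $(A,B)$ of order $k$ has $|A\sm B|=1$ or $|B\sm A|=1$. It is \emph{internally 4-connected} if it is 3-connected and every separation of order three has a side that induces a claw $K_{1,3}$. We do not exclude $K_4$ and $K_{3,3}$. Internally 4-connected graphs are quasi 4-connected.

A connected graph is \emph{$r$-locally} $k$-connected, quasi $(k+1)$-connected or internally 4-connected if all its $r$-covers have the respective property.
\end{dfn}

\begin{dfn}[Torso]\label{dfn:torso}
A \emph{mixed tree-decomposition} of $H$ consists of a tree $T$ and \emph{bags} $V_t\se V(H)$ for its nodes $t$, such that the nodes whose bags contain a given vertex form a nonempty subtree. Each oriented edge of $T$ gives a pair $(A,B)$, the unions of the bags on its two sides. We require these pairs to be mixed separations. If they are all separations, we have a \emph{tree-decomposition}.

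Let $t$ be a node. For each pair $(A,B)$ given by an edge pointing to $t$, we call $I=A\sm B$ a \emph{branch} at $t$. The branches partition $V(H)\sm V_t$. Obtain $H^\circ$ from $H$ by subdividing every edge that joins two different branches. The \emph{torso} at $t$ is obtained from $H^\circ$ by making each set $(A\cap B)\cup N_{H^\circ}(I)$ complete and deleting the branches. We identify a subdividing vertex with its edge.
\end{dfn}

For tree-decompositions this is the usual torso. In general it is the (compressed) torso of \cite{CK,KP}.

\begin{dfn}[Graph-decomposition]\label{dfn:gd}
A \emph{(mixed) graph-decomposition} of $G$ of \emph{locality} $r$ is given by a normal $r$-cover $\hat G$ with deck group $\Gamma$, a (mixed) tree-decomposition of $\hat G$, and an action of $\Gamma$ on its tree $T$ such that $V_{gt}=gV_t$ for all $g$ and $t$, and no $g\neq 1$ maps an edge of $T$ to itself.

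The \emph{decomposition graph} is $T/\Gamma$. The \emph{bag} and the \emph{torso} at the orbit of $t$ are the quotients of $\hat G[V_t]$ and of the torso at $t$ by the stabiliser $\Gamma_t$, with loops and parallel edges suppressed. The \emph{adhesion} is the largest order of a separation given by $T$. The decomposition is \emph{canonical} if every automorphism of $G$ lifts to an automorphism of $\hat G$ that preserves the (mixed) tree-decomposition.
\end{dfn}

\begin{rem}
Given a graph-decomposition, $G$ is obtained from the bags by identifying along the separators. Subdividing the edges of $T/\Gamma$ gives the bipartite form used in \cite{C}. There, locality $r$ means that short cycles traverse each separator evenly. This holds here because short cycles lift to cycles. So our positive results also hold for that notion of locality, while our negative results refer to Definition~\ref{dfn:gd}.
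\end{rem}

\begin{rem}
Let $X$ be a local cutvertex or local 2-separator in the sense of \cite{C}, or a local separator in the sense of \cite{JKK}. Put $\varphi=1$ on the edges from one local component to $X$, and $\varphi=0$ on all other edges. Then (C4) applies, and the copy of $X$ at level one separates the lower levels from the higher ones. So our $r$-covers detect these local separators.

Conversely, a smallest separator among all $r$-covers, if it has size at most two, is a single vertex or lies on a short cycle, by Lemma~\ref{lem:near} below. The ball or explorer-neighbourhood of \cite{C} around its image then lifts, so that image is a local separator in the sense of \cite{C}. Hence our notions of $r$-local 2- and 3-connectivity are those of \cite{C}.
\end{rem}

\section{Properties of local separators}\label{sec:props}

\begin{lem}\label{lem:full}
In a $k$-connected graph $H$, every mixed separation has order at least $k$. If its separator $S$ has size $k$, then every component of $H-S$ contains a neighbour of every element of $S$.
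\end{lem}

\begin{proof}
By Menger's theorem there are $k$ internally disjoint paths between a vertex of $A\sm B$ and one of $B\sm A$, and they contain distinct elements of $S$. A component that contains no neighbour of some element of $S$ would define a mixed separation of order less than $|S|$.
\end{proof}

Call two elements of a separator \emph{linked} if they lie on a common cycle of length at most $s$. The next lemma generalises the Local 2-Connectivity Lemma of \cite{C}. The links play the r\^ole of Dunwoody's tracks \cite{Dun}.

\begin{lem}[Nearness Lemma]\label{lem:near}
Let $H$ be $s$-locally $k$-connected, and let $S$ be the separator of a mixed separation $(A,B)$ of order $k$. Then the links form a connected graph on $S$.

In particular, if two elements of $S$ are $j\geq 1$ links apart, then their vertices have distance at most $j\alpha$. Any two vertices of elements of $S$ have distance at most $(k-1)\alpha$ if $k\geq2$.
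\end{lem}

\begin{proof}
Let $S'$ be a component of the graph of links, and let $F$ be the cut between $A\sm B$ and $B$. Each edge of $F$ lies in $S$ or has its end in $B$ in $S$. Let $F'$ consist of the edges of $F$ for which this element of $S$ belongs to $S'$. Put $\varphi=1$ on the edges of $F'$, oriented towards $B$, and $\varphi=0$ outside $F'$.

If a cycle of length at most $s$ meets $F'$, then all its elements of $S$ lie in $S'$, so all its edges in $F$ lie in $F'$. As $F$ is a cut, $\varphi$ sums to zero around this cycle. By (C4), the components of $H^\varphi$ are $s$-covers of $H$, and so they are $k$-connected.

The edges of $H^\varphi$ between the levels $\leq 0$ and the levels $\geq 1$ are the edges $(a,0)(b,1)$ with $ab\in F'$ and $b\in B$. So these two ranges of levels are separated by $|S'|$ elements: the vertices $(x,1)$ for vertices $x\in S'$, and the edges $(a,0)(b,1)$ for edges $ab\in S'$. By Lemma~\ref{lem:full}, an element of $S'$ has neighbours $a\in A\sm B$ and $b\in B\sm A$. The vertices $(a,0)$ and $(b,1)$ lie in one component of $H^\varphi$, and they are separated by those $|S'|$ elements. Hence $|S'|\geq k$, that is, $S'=S$.

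The distance bounds hold as a cycle of length at most $s$ has diameter at most $\alpha$.
\end{proof}

\begin{lem}[Lifting Lemma]\label{lem:lift}
Let $k\geq 2$ satisfy \eqref{star}, and let $G$ be $s$-locally $k$-connected. Let $q\colon G_r\to G'$ be the covering of an $r$-cover $G'$ of $G$, and let $(A,B)$ be a mixed separation of $G'$ of order $k$ with separator $S$.

Then there is a set $\tilde S$, which $q$ maps bijectively onto $S$, with the following property. For every $\tilde z\in\tilde S$, no component of $G_r-\tilde S$ contains both a neighbour of $\tilde z$ over $A\sm B$ and a neighbour of $\tilde z$ over $B\sm A$.
\end{lem}

\begin{proof}
By (C2), the Nearness Lemma applies to $G'$. Lift $S$ along a spanning tree of the graph of links, by lifting the linking cycles. This gives a set $\tilde S$ in which any two vertices of elements have distance at most $(k-1)\alpha$.

Let $F$ be the cut between $A\sm B$ and $B$. Let $\tilde F$ consist of those lifts of edges of $F$ that lie in $\tilde S$ or have an end in $\tilde S$. Consider a short cycle $\tilde C$ of $G_r$ that meets $\tilde F$. It contains an element of $\tilde S$, and by (C1) it is mapped isomorphically onto a cycle $C$ of $G'$.

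Suppose that $C$ contains $z\in S$. A vertex of the lift of $z$ on $\tilde C$ has distance at most $\beta+(k-1)\alpha\leq r$ from the corresponding vertex of the lift of $z$ in $\tilde S$. By (C1), these two lifts coincide. Hence $q$ maps the edges of $\tilde C$ in $\tilde F$ bijectively onto the edges of $C$ in $F$, and their number is even.

By (C3), every cycle of $G_r$ meets $\tilde F$ evenly. But a path in $G_r-\tilde S$ between two neighbours of $\tilde z$ as in the statement would form, together with $\tilde z$, a cycle with exactly one edge in $\tilde F$.
\end{proof}

\section{The existential statement}\label{sec:ex}

In this section we prove Theorem~\ref{thm:exist}. Call a separation \emph{bad} if it has order at most two, or it has order three and neither side induces a claw. The plan is to cut $G$ along a bad separation of some $r$-cover and to apply induction. The first lemma is essentially in \cite{CK2}.

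\begin{lem}\label{lem:model}
Let $(A,B)$ be a separation of order $k\leq 3$ of a $k$-connected graph $H$. If $k=3$, assume that $H[A]$ is not a claw. Then $H[A]$ contains $k$ disjoint connected sets that are pairwise joined by edges and each contain one vertex of $A\cap B$.
\end{lem}

\begin{proof}
For $k\leq 2$ this follows from Lemma~\ref{lem:full}. Let $k=3$. Every vertex of $A\sm B$ sends a fan of three paths to $A\cap B$ within $H[A]$. In a forest at most one vertex can do so, and then $H[A]$ would be a claw. So $H[A]$ contains a cycle. By Menger's theorem there are three disjoint paths from this cycle to $A\cap B$, and they lie in $H[A]$. Distributing the rest of the cycle among them gives the three sets.
\end{proof}

Assume for now that some $r$-cover of $G$ has a bad separation. Choose such a cover $p\colon\hat G\to G$ and such a separation $(A,B)$ with the least possible order $k$. Put $S=A\cap B$. The graph $G$ is not complete, as complete graphs have no proper $r$-covers. So all $r$-covers of $G$, and hence of $\hat G$, are $k$-connected.

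Since $k\leq 3$, the Nearness Lemma with $s=r$ gives a vertex $y\in S$ within distance $\beta$ of all vertices of $S$. By (C1), $p$ is injective on $S$. Put $X=p(S)$. As $\beta+2\leq r$, (C1) also gives the following.
\begin{equation}\label{eq:centre}
\text{Every vertex over $X$ within distance two of $y$ lies in $S$.}
\end{equation}

\begin{dfn}[Local cutting]
A half-edge at $x\in X$ is \emph{left} if its lift at the vertex of $S$ over $x$ leads to $A\sm B$. Otherwise it is \emph{right}. Replace each $x\in X$ by two \emph{slices} $x^-$ and $x^+$, which inherit the left and the right half-edges, respectively. Then make the two sets $X^-$ and $X^+$ of slices complete by adding \emph{torso edges}. We denote the resulting graph by $G'$.
\end{dfn}

As $G$ is connected, each component of $G'$ contains $X^-$ or $X^+$. A cycle of $G$ \emph{crosses} $X$ at $x$ if it uses one left and one right half-edge at $x$.

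\begin{lem}\label{lem:twice}
A short cycle $C$ of $G$ crosses $X$ either not at all, or exactly once from left to right and once from right to left.
\end{lem}

\begin{proof}
Orient $C$. Its lifts to $\hat G$ are disjoint cycles. Each passage of $C$ through a vertex of $X$ corresponds to the passage of exactly one lift through the vertex of $S$ above it. Each lift enters $A\sm B$ as often as it leaves it. So $C$ departs from $X$ along left half-edges as often as it arrives along them. Thus $C$ crosses equally often in both directions, and $|X|\leq 3$.
\end{proof}

\begin{lem}[Gluing Lemma]\label{lem:glue}
For each component $G_j$ of $G'$, let $H_j$ be a normal $r$-cover of $G_j$ with deck group $\Gamma_j$. Put $\Gamma=\Gamma_1*\Zbb$ if $G'$ is connected, and $\Gamma=\Gamma_1*\Gamma_2$ otherwise.

Then $G$ has a normal $r$-cover $G^*$ with deck group $\Gamma$. It has a $\Gamma$-invariant tree-decomposition of adhesion $k$ over the Bass--Serre tree of $\Gamma$, whose torsos are copies of the graphs $H_j$. Each $H_j$ is a minor of $G^*$.
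\end{lem}

\begin{proof}
Take the disjoint union of copies $gH_j$, one for each coset $g\Gamma_j$ in $\Gamma$ and each $j$. The group $\Gamma$ acts freely on it with quotient $G'$. Choose lifts $Y^-$ and $Y^+$ of the cliques $X^-$ and $X^+$ in the graphs $H_j$. Let $\gamma$ generate the factor $\Zbb$ if $G'$ is connected, and let $\gamma=1$ otherwise.

For each $g\in\Gamma$, identify $gY^+$ with $g\gamma Y^-$, matching the vertices that lie over the same vertex of $X$. We call the resulting sets the \emph{gluing sets}; they are pairwise disjoint. The copies and the gluing sets are the nodes and the edges of the Bass--Serre tree of $\Gamma$, see \cite{Serre}. Finally, delete all lifts of torso edges, and call the result $G^*$.

The group $\Gamma$ acts freely on $G^*$ with quotient $G$. The vertex sets of the copies are the bags of a $\Gamma$-invariant tree-decomposition. Its torsos are the copies themselves.

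\begin{sublem}
Every component of $G^*$ is an $r$-cover of $G$.
\end{sublem}

\begin{proof}
A short cycle $C$ of $G$ that does not cross $X$ is a cycle of $G'$, so its lifts are closed. Otherwise, by Lemma~\ref{lem:twice}, $C$ splits into a path of $G'$ from $u^+$ to $v^+$ and a path from $v^-$ to $u^-$, for some $u,v\in X$. Adding the edge $u^+v^+$ or $u^-v^-$ turns these paths into closed walks of $G'$ of length at most $r$. So every lift of either path has both ends in the same gluing set. Hence the lifts of $C$ are closed.
\end{proof}

\begin{sublem}\label{sub:bad}
The graph $G^*$ is connected, and every gluing set defines a bad separation of it.
\end{sublem}

\begin{proof}
Let $X^*$ be a gluing set, and let $y^*$ be its vertex over $p(y)$. The vertex $y$ has neighbours in $A\sm B$ and in $B\sm A$. By \eqref{eq:centre}, they do not lie over $X$. So the corresponding neighbours of $y^*$ lie strictly on the two sides of $X^*$.

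The component of $G^*$ containing $y^*$ is $k$-connected, and it is separated by its intersection with $X^*$. Thus it contains all of $X^*$. Every deleted edge had both ends in a gluing set, so $G^*$ is connected.

Now let $k=3$, and suppose that the side of $X^*$ corresponding to $A$ induces a claw. Its centre is the only vertex on that side outside $X^*$. So $y$ has only one neighbour $a$ in $A\sm B$, and $p(a)$ has neighbourhood $X$. By \eqref{eq:centre}, $a$ has neighbourhood $S$. Any further component within $A\sm B$ would contain another neighbour of $y$, so $A\sm B=\{a\}$.

As $(A,B)$ is bad, $S$ spans an edge. Both halves of its image in $G$ are right, so $X^*$ spans an edge of $G^*$. This is impossible in a claw with leaves $X^*$. The same argument applies to the other side.
\end{proof}

So $G^*$ is a normal $r$-cover of $G$, and it is $k$-connected. Fix a copy of $H_j$. The far sides of its gluing sets are pairwise disjoint. Apply Lemma~\ref{lem:model} to each of them and contract the resulting connected sets. This restores the deleted edges of the copy, so $H_j$ is a minor of $G^*$.
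\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We first find a decomposition as in the first sentence of the theorem with these further properties: the deck group $\Gamma$ of its cover is free and acts freely on $T$ with finitely many orbits, and all torsos are finite minors of that cover.

Let $c(G)$ be the largest rank of a free group that is the deck group of a normal $r$-cover of $G$. It is finite, since such a group is a quotient of $\pi_1(G)$. We use induction on the pair $(c(G),|V(G)|)$, ordered lexicographically.

If no $r$-cover of $G$ has a bad separation, then $G$ is $r$-locally internally 4-connected or complete on at most three vertices. The decomposition with one bag will do. Otherwise construct $G'$ as above.

If $G'$ is connected, then the Gluing Lemma gives $c(G)\geq c(G')+1$. If $G'$ has two components, it gives $c(G)\geq c(G_1)+c(G_2)$. In this case each component contains $k$ slices and, by \eqref{eq:centre}, a further vertex, so both have fewer vertices than $G$. Either way, the induction hypothesis applies to each $G_j$. It gives covers $H_j$ with free deck groups $\Gamma_j$ and decomposition trees $T_j$.

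Apply the Gluing Lemma to these covers. The group $\Gamma$ is free. The cliques $Y^+$ and $Y^-$ lie in the bags of some nodes $t^+$ and $t^-$. Take a copy $gT_j$ for each copy $gH_j$, and join $gt^+$ to $g\gamma t^-$ for every $g\in\Gamma$. This is a tree on which $\Gamma$ acts freely with finitely many orbits. With the old bags it forms a tree-decomposition of $G^*$. The new edges have the gluing sets as separators, and the old edges keep their separators.

The torsos are unchanged. Indeed, suppose that a deleted edge has both ends in a bag. They also lie in the gluing set of that edge, and hence in the separator at that bag in the direction of this gluing set. So the edge is present in the torso. Each torso is a minor of some $H_j$ and thus of $G^*$. This completes the induction.

For the `Moreover'-part, choose finite models in the cover for the finitely many torsos, and let $M$ be the union of their vertex sets. Only finitely many $g\neq 1$ satisfy $gM\cap M\neq\emptyset$. Free groups are residually finite, so some subgroup of finite index in $\Gamma$ avoids all these $g$. The quotient of the cover by this subgroup is a finite $r$-cover of $G$, and $M$ embeds in it.
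\end{proof}

The cover in the `Moreover'-part cannot be replaced by $G$.

\begin{prop}\label{prop:minor}
The graph $G$ of Example~\ref{eg:ring} is 3-locally 3-connected, and hence $s$-locally 3-connected for all $s\geq 3$. Every graph-decomposition of $G$ of adhesion at most three and locality $r$ has a torso that is isomorphic to $G$ or is not a minor of $G$. The graph $G$ is not $r$-locally quasi 4-connected.
\end{prop}

\begin{proof}
Cliques lift, so every 3-cover of $G$ is a cyclic or two-way infinite sequence of lifts of the $L_i$. All these graphs are 3-connected. The infinite one is an $r$-cover as $n>r$, and a lift of $L_0$ separates it into two infinite sides.

In the cover of a given decomposition, consider the union of $n+1$ consecutive cliques, from one lift of $L_0$ to the next. This subgraph is 4-connected, so it lies in a bag. Its image in the corresponding torso maps onto all vertices and edges of $G$. So this torso has at least as many vertices and edges as $G$. If it is a minor of $G$, it is isomorphic to $G$.
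\end{proof}

\section{The uniqueness statement}\label{sec:uni}

In this section we prove Theorem~\ref{thm:canon}. We first recall the global theorems.

A \emph{tri-separation} of $H$ is a mixed separation $(A,B)$ of order three in which every vertex of $A\cap B$ has at least two neighbours in each of $H[A]$ and $H[B]$. It is \emph{nontrivial} if both $H[A]$ and $H[B]$ contain a cycle. A \emph{tetra-separation} is a mixed separation of order four in which every vertex of $A\cap B$ has at least two neighbours in each of $A\sm B$ and $B\sm A$, and the edges of the separator form a matching.

Two mixed separations $(A,B)$ and $(C,D)$ are \emph{nested} if $A\se C$ and $B\supseteq D$, possibly after swapping sides. A tri-separation is \emph{totally-nested} if it is nested with every tri-separation, and likewise for tetra-separations. Let $N_3(H)$ be the set of totally-nested nontrivial tri-separations, and $N_4(H)$ the set of totally-nested tetra-separations.

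\begin{dfn}[Basic graphs]
A \emph{sprinkled} $K_{k,m}$ is obtained from $K_{k,m}$ by adding edges within the class of size $k$. It is \emph{thickened} if this class becomes complete. A \emph{cycle-decomposition} of a graph is a cyclic sequence of bags that cover its vertices and edges, such that the bags containing a given vertex form an interval. Its \emph{adhesion sets} are the intersections of consecutive bags.

The \emph{3-basic} graphs are the wheels, the thickened $K_{3,m}$'s with $m\geq 0$, and the $K_{3,m}$'s. The \emph{4-basic} graphs are the following.
\begin{enumerate}[(a)]
\item The thickened $K_{4,m}$'s with $m\geq 0$, and the sprinkled $K_{4,m}$'s with $m\geq4$.
\item The \emph{generalised double-wheels}: 4-connected graphs with two vertices $u,v$ whose deletion leaves a graph with a cycle-decomposition into $K_2$'s and triangles with adhesion sets of size one.
\item The 4-connected graphs with a cycle-decomposition whose adhesion sets have size two and whose torsos are triangles or 3-connected graphs on at most five vertices. We call these \emph{rings}.
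\end{enumerate}
\end{dfn}

\begin{thm}[{\cite[Theorem 1]{CK}, \cite[Theorem 1]{KP}}]\label{thm:global}
Let $k\in\{3,4\}$, and let $H$ be a $k$-connected graph, finite or infinite. Then $N_k(H)$ determines a unique mixed tree-decomposition of $H$ whose edges give precisely the elements of $N_k(H)$. Each of its torsos is quasi $(k+1)$-connected or $k$-basic.
\end{thm}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:canon}. Put $H=G_r$, and let $\Gamma$ be its deck group. By (C2), $H$ is $s$-locally $k$-connected. Let $T$ be the tree from Theorem~\ref{thm:global}. By uniqueness, all automorphisms of $H$ act on $T$.

By the Nearness Lemma, the vertices of the elements of any one separator have pairwise distance at most $(k-1)\alpha\leq r$. So by (C1), no $g\neq 1$ in $\Gamma$ maps an edge of $T$ to itself. Thus we have a mixed graph-decomposition of $G$ of locality $r$, and it is canonical by (C3). Each vertex or edge of $H$ lies in only finitely many separators, so the decomposition graph and the torsos are finite. It remains to describe the torsos.

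Fix a node $t$. Let $\ttau$ be the torso of $H$ at $t$, and let $\pi\colon\ttau\to\tau$ be the quotient map onto the torso of $G$. Let $H^\circ$ be as in Definition~\ref{dfn:torso}. For a branch $I$ we write $N(I)$ for its neighbourhood in $H^\circ$.

\begin{lem}\label{lem:branch}
\begin{enumerate}[(i)]
\item For every branch $I$, the clique $N(I)$ has $k$ vertices, and each of them is adjacent to every component of $H[I]$.
\item Let $(A',B')$ be a separation of $\ttau$. Let $L$ consist of $A'\sm B'$ and all branches $I$ for which $N(I)$ meets $A'\sm B'$. Let $R$ consist of $B'\sm A'$ and all other branches. Then $H^\circ$ has no edge between $L$ and $R$, and both sets contain vertices of $H$. So they define a mixed separation of $H$ whose separator is contained in $A'\cap B'$.
\item If two vertices of $\ttau$ are adjacent, or lie in a common separator of $\ttau$ of size $k$, then they lie in different $\Gamma$-orbits. The group $\Gamma_t$ acts freely on $V(\ttau)$.
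\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $I=A\sm B$. By Lemma~\ref{lem:full}, it suffices to show that no two edges of the separator have a common end $v\in B\sm A$. For $k=4$ this is part of the definition. For $k=3$, either $(A\cup\{v\},B)$ would be a mixed separation of order at most two, or $|B|\leq 2$ and $H[B]$ would contain no cycle.

(ii) No clique $N(I)$ meets both $A'\sm B'$ and $B'\sm A'$. A subdividing vertex in $L$ or $R$ has both its neighbours in the same set.

(iii) Two such vertices are adjacent in $H$, or lie in one clique $N(I)$, or by (ii) lie in one mixed separator of $H$ of size $k$. In each case their vertices have distance at most $(k-1)\alpha\leq r$ in $H$. Now apply (C1).
\end{proof}

In particular, $\pi$ is a graph homomorphism.

\begin{lem}[Descent Lemma]\label{lem:descent}
If $\ttau$ is quasi $(k+1)$-connected and $\tau$ has more than $k$ vertices, then $\tau$ is $r$-locally quasi $(k+1)$-connected.
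\end{lem}

\begin{proof}
Let $\tau'$ be an $r$-cover of $\tau$.

\begin{sublem}\label{sub:f}
The map $\pi$ lifts to a homomorphism $f\colon\ttau\to\tau'$. It maps the neighbourhood of each vertex $v$ onto the neighbourhood of $f(v)$. Its fibres are the orbits of a subgroup $\Delta$ of $\Gamma_t$.
\end{sublem}

\begin{proof}
Let $\rho\colon V(H^\circ)\to V(\ttau)$ fix $V(\ttau)$ and send each branch $I$ to one vertex of $N(I)$. It maps adjacent vertices to adjacent or equal ones.

Let $C$ be a short cycle of $H$, viewed in $H^\circ$. If $C$ lies in a branch, then $\rho(C)$ is constant. Otherwise, up to shortcuts within cliques $N(I)$, the walk $\rho(C)$ is the closed walk through the vertices of $\ttau$ on $C$. There are at most $r$ of these, because every subdividing vertex is followed on $C$ by a vertex in a branch. Cliques of $\tau$ lift to $\tau'$, so all lifts of $\pi\rho(C)$ to $\tau'$ are closed.

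By (C3), the same is true for every closed walk of $H^\circ$. Hence $\pi\rho$ lifts to a map $f\colon V(H^\circ)\to V(\tau')$ that sends adjacent vertices to adjacent or equal ones. It is constant on each component of a branch $I$. So by Lemma~\ref{lem:branch}(i), it maps $N(I)$ onto a single lift of the clique $\pi(N(I))$. Thus its restriction to $V(\ttau)$, which we call $f$ from now on, is a homomorphism.

Every edge of $\tau$ at $\pi(v)$ is the image of an edge of $\ttau$ at $v$. As $\tau'$ covers $\tau$, the statement on neighbourhoods follows. Finally, let $\Delta=\{g\in\Gamma_t: f\circ g=f\}$. If $f(u)=f(v)$, then $v=gu$ for some $g\in\Gamma_t$. The lifts $f\circ g$ and $f$ of $\pi$ agree at $u$, and $\ttau$ is connected, so $g\in\Delta$.
\end{proof}

Let $(A',B')$ be a separation of $\tau'$ with separator $Z$ of size at most $k$. Apply Lemma~\ref{lem:branch}(ii) to $(f^{-1}(A'),f^{-1}(B'))$. The resulting sets $L$ and $R$ are $\Delta$-invariant. So they define a mixed separation of the $r$-cover $H/\Delta$ of $G$, whose separator is contained in $f^{-1}(Z)/\Delta$. This set has size $|Z|$, and $H/\Delta$ is $k$-connected. Hence $|Z|=k$ and the separator is all of $f^{-1}(Z)/\Delta$. In particular, $\tau'$ is $k$-connected.

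The Lifting Lemma gives a set $\tilde Z\se V(\ttau)$ that $f$ maps bijectively onto $Z$. Fix $\tilde z\in\tilde Z$ and put $z=f(\tilde z)$. No component of $H^\circ-\tilde Z$ contains both an $H^\circ$-neighbour of $\tilde z$ in $L$ and one in $R$.

Let $P$ be the union of the components of $\ttau-\tilde Z$ that contain a $\ttau$-neighbour of $\tilde z$ with image in $A'\sm B'$. Define $Q$ in the same way for $B'\sm A'$. The vertex $z$ has a neighbour in every component of $\tau'-Z$, so both sets are nonempty by Sublemma~\ref{sub:f}.

By Lemma~\ref{lem:branch}(i), every edge of $\ttau$ is an edge of $H^\circ$ or can be replaced by a path through a branch. So each vertex of $P$ is joined in $H^\circ-\tilde Z$ to a neighbour of $\tilde z$ in $L$, and each vertex of $Q$ to one in $R$. Hence $P$ and $Q$ are disjoint.

As $\ttau$ is quasi $(k+1)$-connected, one of them, say $P$, consists of a single vertex $\tilde u$. By Sublemma~\ref{sub:f}, $u=f(\tilde u)$ is the only neighbour of $z$ in $A'\sm B'$. So $A'\sm B'$ is connected. All neighbours of $\tilde u$ lie in $\tilde Z$, so all neighbours of $u$ lie in $Z$. Thus $A'\sm B'=\{u\}$, and $\tau'$ is quasi $(k+1)$-connected.
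\end{proof}

\begin{lem}\label{lem:basic}
If $\ttau$ is $k$-basic and $\tau$ has more than $k$ vertices, then $\Gamma_t$ is trivial. So $\tau=\ttau$.
\end{lem}

\begin{proof}
Suppose that $g\in\Gamma_t$ is not the identity. Since $\Gamma_t$ acts freely, $\ttau$ has at least $2k+2$ vertices.

{\bf Case 1:} $\ttau$ is not a ring. We find a vertex $u$ such that every other vertex is adjacent to $u$ or lies with $u$ in a separator of size $k$. Applied to $gu$, this contradicts Lemma~\ref{lem:branch}(iii).

In a wheel take the hub. In a sprinkled or thickened $K_{k,m}$, or in $K_{k,m}$ itself, take a vertex in the class of size $k$. In a generalised double-wheel, $\ttau-u-v$ is 2-connected with at least eight vertices. So it is a cycle of length at least four with some edges extended to triangles. The tips of these triangles are adjacent to $u$, as all degrees are at least four. Any two non-consecutive vertices of the cycle form a separator together with $u$ and $v$.

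{\bf Case 2:} $\ttau$ is a ring. So $k=4$, and $\ttau$ has at least ten vertices. Let $W_1,\dots,W_n$ be its bags in cyclic order, and put $Z_i=W_{i-1}\cap W_i$. We have $|W_i|\leq 5$ and $|Z_i|=2$. For $i\neq j$ put $U_{ij}=W_i\cup\dots\cup W_{j-1}$. The set $Z_i\cup Z_j$ separates $U_{ij}$ from $U_{ji}$.

If a vertex of $W_i$ lies in no adhesion set, then $Z_i\cup Z_{i+1}$ separates it from the vertices outside $W_i$. So $Z_i\cap Z_{i+1}=\emptyset$, and $W_i$ has only one such vertex. Also, $W_i$ is the last bag of both vertices of $Z_i$. Hence at most a third of all vertices lie in no adhesion set. We can therefore choose $x$ and $y$, one being the image of the other under $g$, with $x\in Z_i$ and $y\in Z_j$ for some $i$ and $j$.

By Lemma~\ref{lem:branch}(iii), $Z_i\cup Z_j$ is not a separator. So $i=j$, or by symmetry we may assume that $U_{ij}\se Z_i\cup Z_j$. Let $m$ be the first index after $j$ for which $U_{jm}$ has a vertex $u$ outside $Z_j\cup Z_m$. Then $U_{jm}\se Z_j\cup W_{m-1}$, so $|U_{jm}|\leq 7$. Thus there is a vertex $w$ outside $U_{jm}\cup Z_i$, and $Z_j\cup Z_m$ separates $u$ from $w$.

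It follows that $i\neq j$, since otherwise this separator would contain both $x$ and $y$. So $U_{ji}=V(\ttau)$, and $m$ lies strictly between $j$ and $i$. We have $u\in U_{im}$ and $w\in U_{mi}$, and neither vertex is in $Z_i\cup Z_m$. So $Z_i\cup Z_m$ separates $u$ from $w$ as well.

By Lemma~\ref{lem:branch}(ii), both $Z_i\cup Z_m$ and $Z_j\cup Z_m$ are mixed separators of $H$ of size four. Apply the Nearness Lemma to them. In the first, $x$ is at most two links away from some $z\in Z_m$. In the second, $z$ is at most three links away from $y$. So corresponding vertices of $x$ and $y$ have distance at most $5\alpha$ in $H$. By \eqref{star}, $r\geq 6\alpha-1\geq 5\alpha$. This contradicts (C1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canon}]
Take the decomposition constructed above. Suppose first that a torso $\tau$ has at most $k$ vertices. Then $\tau\neq G$, so there is a branch at $t$. By Lemma~\ref{lem:branch}(i) and (iii), $\tau$ is $K_k$, which is the thickened $K_{k,0}$. If $\tau$ has more than $k$ vertices, combine Theorem~\ref{thm:global} with Lemmas~\ref{lem:descent} and~\ref{lem:basic}.
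\end{proof}

\section{When local separators cross only once}\label{sec:once}

In this section we prove Theorem~\ref{thm:sharp}. The construction works for separators of any size $k\geq 3$.

\begin{prop}\label{prop:torus}
Let $k\geq 3$ and $r\geq 4$, and assume that \eqref{star} fails. Then there is a finite $s$-locally $k$-connected graph $G$, with disjoint $k$-sets $X$ and $Y$ that are swapped by an automorphism, such that:
\begin{enumerate}[(i)]
\item some $r$-cover of $G$ has a separation of order $k$ with two infinite sides;
\item in any normal $r$-cover of $G$, the mixed separators of size at most $k$ all have image $X$ or all have image $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\ell=(k-1)\alpha$, so that $\ell+\beta>r$. Write $\beta=\beta_1+\beta_2$ with $\beta_1,\beta_2\geq 1$.

Let $O$ be a cycle drawn as an octagon; we call its vertices \emph{points}. The bottom, right, top and left sides have length $\ell$. The bottom-left and top-right corner sides have length $\beta_1$, and the other two have length $\beta_2$.

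At every point there sit $k+1$ \emph{heavy} vertices of $G$. In addition, $G$ has \emph{light} vertices $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$, each of which sits at two points. The vertex $x_i$ sits on the bottom side and on the top side, at distance $(i-1)\alpha$ from their left ends. The vertex $y_i$ sits on the left side and on the right side, at distance $(i-1)\alpha$ from their lower ends. Two vertices of $G$ are adjacent if they sit at equal or adjacent points. The reflection of $O$ in a diagonal swaps $x_i$ with $y_i$.

\emph{Proof of (i).} Identify the bottom side of $O$ with the top side, and the left side with the right side. The result $W$ is a cycle of length $2\beta$ together with a horizontal and a vertical path of length $\ell$, each joining two antipodal vertices. The natural map $G\to W$ sends adjacent vertices to adjacent or equal ones. Since $\ell>\beta$, every cycle of $W$ through the vertical path has length at least $\ell+\beta>r$.

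Put $\varphi=1$ on the edges of $G$ that map to the lowest edge of the vertical path, oriented upwards, and $\varphi=0$ on all other edges. By (C4), the connected graph $G^\varphi$ is an $r$-cover. It is a two-way infinite stack of copies of the octagon, in which consecutive copies meet only in a lift of $X$. This proves (i).

\medskip
Now let $\hat G$ be an $s$-cover of $G$. Let $(A,B)$ be a mixed separation of $\hat G$ of minimum order, and assume that its separator $S$ has size at most $k$. By minimality, each vertex in $S$ has neighbours in $A\sm B$ and in $B\sm A$.

Every edge of $\hat G$ lies in at least $k$ triangles, so $S$ contains no edge. Every heavy vertex of $\hat G$ belongs to a set of $k+1$ vertices with the same closed neighbourhood, so $S$ contains no heavy vertex. In particular, a connected set of heavy vertices lies on one side of $S$.

A light vertex $w$ of $\hat G$ has two \emph{feet}: the cliques formed by its heavy neighbours at the two points where it sits. Every neighbour of $w$ lies in a foot or is adjacent to one. Hence $w\in S$ if and only if its two feet lie on different sides.

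Let $P$ be an arc of $O$ between points of two light vertices. We can follow $P$ in $\hat G$ along heavy vertices, from a foot of one light vertex to a foot of another. As triangles lift, these two light vertices are the ends of a lift of a path of $G$ along $P$ of the same length as $P$.

\begin{sublem}\label{sub:XY}
The set $S$ is mapped bijectively onto $X$ or onto $Y$.
\end{sublem}

\begin{proof}
Suppose that $S$ contains a lift $\hat x_i$ of $x_i$, and let $j=i\pm1$ with $1\le j\le k$. The arcs from $x_i$ to $x_j$ on the bottom and top sides give a closed walk of $G$ of length $2\alpha\leq s$. So following these arcs from the two feet of $\hat x_i$, we reach the two feet of a single lift $\hat x_j$. These feet lie on different sides, so $\hat x_j\in S$. Thus $S$ contains lifts of all $k$ vertices of $X$. The argument for $Y$ is symmetric.
\end{proof}

So $G$ is $s$-locally $k$-connected, and Sublemma~\ref{sub:XY} applies to every mixed separator of size at most $k$.

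\emph{Proof of (ii).} Let $\hat G$ be a normal $r$-cover with a separator $S=\{\hat x_1,\dots,\hat x_k\}$ over $X$. By the proof of Sublemma~\ref{sub:XY}, the bottom side leads from the bottom foot of $\hat x_1$ to that of $\hat x_k$.

The four corner sides give a closed walk $x_1\dots y_1\dots x_k\dots y_k\dots x_1$ of length $2\beta\leq r$. Its lift at $\hat x_1$ is closed, and passes through lifts $\hat y_1$, $x'$ and $\hat y_k$ of $y_1$, $x_k$ and $y_k$. As $\hat y_1\notin S$, the bottom feet of $\hat x_1$ and $x'$ lie on the same side. As $\hat y_k\notin S$, the same is true of their top feet. So $x'\in S$, that is, $x'=\hat x_k$.

Now start at the left foot of $\hat y_1$, and follow the bottom-left corner side, the bottom side and the bottom-right corner side. We pass the bottom feet of $\hat x_1$ and $\hat x_k$, and arrive at the right foot of $\hat y_1$. So the two feet of $\hat y_1$ are joined by a path of heavy vertices. By normality this holds for every lift of $y_1$. Hence no separator of size $k$ has image $Y$.
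\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $G$ be as in Proposition~\ref{prop:torus}, and take a canonical mixed graph-decomposition of $G$ of adhesion at most $k$ and locality $r$. If one of its separators had image $X$, then another would have image $Y$, and vice versa. So by (ii) it has no separators, and its only torso is $G$.

By (i), $G$ is not $r$-locally quasi $(k+1)$-connected. Applying (ii) and the automorphism to the trivial cover shows that $G$ has no separator of size at most $k$. But $G$ has more than ten vertices, and every $k$-basic graph of this size has such a separator, as we saw in the proof of Lemma~\ref{lem:basic}. So $G$ is not $k$-basic.
\end{proof}

\begin{rem}
By (C3) and (ii), the $r$-local cover of this graph $G$ is $(k+1)$-connected. So the local $k$-separators of $G$ are invisible in $G_r$, and for $r\geq 4$ the bound \eqref{star} in the Lifting Lemma is exact for every $k\geq 3$. This is also why Theorem~\ref{thm:exist} is not obtained by decomposing $G_r$.
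\end{rem}

\section{Outlook}

Theorems~\ref{thm:canon} and~\ref{thm:sharp} settle all triples $(k,s,r)$ with $k\in\{3,4\}$ and $3\leq s\leq r$, except for $(4,3,3)$, which we leave open.

For $k=3$ and $s=r$, the decomposition of Section~\ref{sec:uni} still exists and is canonical, since its construction needs only $2\alpha\leq r$. What fails is the Descent Lemma: a torso may retain local 3-separators that behave like essential curves on a surface.

\begin{que}
Is there a canonical decomposition theorem for $r$-locally 3-connected graphs with locality $r$, if one adds to the 3-basic graphs an explicit class of graphs modelled on surfaces?
\end{que}

The Nearness Lemma, the Lifting Lemma and Proposition~\ref{prop:torus} hold for all $k\geq 3$. For $k\geq 5$ we know of no global theorem that could take the place of Theorem~\ref{thm:global}.

\begin{que}
Does every $s$-locally $k$-connected graph admit a canonical decomposition of locality $r$ into $r$-locally quasi $(k+1)$-connected and explicitly described basic torsos, for each $k\geq 5$ satisfying \eqref{star}?
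\end{que}

\end{document}
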